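\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}} \newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}} \newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\D}{{\mathcal D}} \newcommand{\Kb}{\overline{K}}
\newcommand{\Hdr}{H_{dR}} \newcommand{\Hrd}{H^{rd}}
\newcommand{\vi}{\varphi} \newcommand{\ve}{\varepsilon}
\newcommand{\GL}{{\rm GL}}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf Algebraic classes and local periods}
\centerline{\Large\bf of irregular singular connections}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:} We study which de Rham classes of an irregular singular
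connection over a number field can have vanishing periods on the rapid
decay cycles near one part of the boundary. Under conditions on the
slopes, these are exactly the classes supported on certain divisors. On
a product surface this is a theorem of Lefschetz type for the periods
at a single crossing-point. On the punctured line we obtain a Torelli
theorem. The connections have arbitrary rank and need not come from
geometry.

\section{Introduction}

Let $K$ be a number field, $U$ a smooth affine variety of dimension $n$
over $K$, and $(E,\nabla)$ a vector bundle on $U$ with an integrable
connection. For each embedding $\sigma:K\to\C$, integration gives a
perfect pairing
\begin{equation}\label{eq:pair}
\big(\Hdr^n(U;E)\otimes_{K,\sigma}\C\big)\times
\Hrd_n(U_\sigma;E_\sigma^\vee)\longrightarrow\C
\end{equation}
with rapid decay homology. This is due to S.~Bloch and H.~Esnault on
curves \cite{be}, and to M.~Hien, first for good line bundles on
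surfaces \cite{hien1} and then in general \cite{hien2}. The proof in
\cite{hien1} isolates the contributions of the strata of the boundary,
in particular of its crossing-points.

The duality says nothing about the position of these local
contributions relative to the $K$-structure of de Rham cohomology. The
cycles near one stratum usually span a proper subspace of the homology,
so many complex classes have no periods on them. In analogy with the
period conjecture, one expects that a $K$-rational class can do so only
for an algebraic reason. We prove three results of this kind.

Let $\vi:U\to\Gm$ be a smooth morphism. We call a rapid decay class
$\gamma$ {\bf evanescent} if
$$
\int_\gamma \vi^k\omega=O(\ve^k)\qquad (k\to+\infty)
$$
for every $\ve>0$ and every algebraic $E$-valued $n$-form $\omega$. For
instance, a class that can be represented in $\{|\vi|<\ve\}$ for every
$\ve$ is evanescent.

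\begin{theorem}\label{thm:A}
Assume that all slopes at $0$ and at $\infty$ of the Gau\ss-Manin
connection of $(E,\nabla)$ along $\vi$ in degree $n-1$ are positive.
For $h\in\Hdr^n(U;E)$, the following are equivalent:
\begin{enumerate}
\item for every $\sigma$, the periods of $h$ on all evanescent classes
  vanish;
\item $h$ becomes zero on the complement of finitely many fibres of
  $\vi$.
\end{enumerate}
\end{theorem}

The hypothesis holds, for example, for $U=\Gm^n$, $\vi=x_1$ and
$\nabla=d+df+\sum b_i\,dx_i/x_i$, where the $b_i\in K$ are arbitrary
and $f$ is a non-degenerate Laurent polynomial with the origin in the
interior of its Newton polytope. Here and below, one embedding suffices
if $K$ is $\Q$ or imaginary quadratic, by complex conjugation.

On a product surface, one crossing-point is enough. Let $E$ and $F$ be
non-zero connections on $\Gm$ over $K$ whose slopes at $0$ and $\infty$
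are all positive. Write $a_0,b_0$ for the smallest slopes of $E,F$ at
$0$, and $a_\infty,b_\infty$ for their largest slopes at $\infty$. A
{\bf local cycle} is a rapid decay cycle contained in a disc around
$0$.

\begin{theorem}\label{thm:B}
Assume that $a_\infty b_\infty\le a_0b_0$, and choose coprime positive
integers $p,q$ with $a_\infty/b_0\le p/q\le a_0/b_\infty$. For
$h\in\Hdr^2(\Gm^2;E\boxtimes F)$, the following are equivalent:
\begin{enumerate}
\item $\int_{\gamma\times\gamma'}h=0$ for every $\sigma$ and all local
  cycles $\gamma$ for $E$ and $\gamma'$ for $F$;
\item over $\Kb$, the class $h$ is a sum of Gysin images of horizontal
  algebraic sections of $E\boxtimes F$ on curves $x^py^q=c$,
  $c\in\Kb^\times$.
\end{enumerate}
\end{theorem}

Thus every bilinear relation that holds for all local periods of $E$
and $F$ is induced by algebraic correspondences. The condition on the
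slopes cannot be omitted (see the end of \ref{sec:cross}).

Theorem \ref{thm:full} below says that de Rham cohomology, together
with a filtration on rapid decay homology, is a full functor up to
translations of $\Gm$. It has the following consequence.

\begin{theorem}\label{thm:C}
Let $E,F$ be geometrically irreducible connections on $\Gm$ over $K$.
Assume that both have a single slope $a>0$ at $0$ and a single slope
$b>0$ at $\infty$. Suppose there is a non-zero $K$-linear map
$\Hdr^1(\Gm;E)\to\Hdr^1(\Gm;F)$ whose transpose, for every $\sigma$,
sends classes of local cycles to classes of local cycles. Then over
$\Kb$, the connection $E$ is isomorphic to the pull-back of $F$ by a
map $x\mapsto cx$.
\end{theorem}

Much more is known for connections of geometric origin. Their periods
are the subject of the theory of exponential motives \cite{fj} (see
also \cite{snod}), and all algebraic relations between values of
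$E$-functions are known \cite{andre2,beukers}. For classical motives,
general independence theorems have recently been announced; see
\cite{xiang,fb} for statements and applications. These results do not
apply to connections with irrational exponents or arbitrary accessory
parameters, which we allow.

The proofs combine three classical tools. The first is the algebraic
Mellin transform \cite{ls}. The second is the Perron--Kreuser theorem
on recurrences. The third is a rationality criterion in the manner of
J.-P.~B\'ezivin and P.~Robba \cite{br}, derived from Chudnovsky's
theorem on $G$-functions as in the work of Y.~Andr\'e \cite{andre2}. We
claim no novelty for that criterion. Our contribution is to apply it to
tensor constructions of Mellin transforms, where it produces algebraic
classes and morphisms.

The results fall short of transcendence. We need the hypotheses at all
embeddings of $K$. The same statements for a single embedding of an
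arbitrary $K$ would imply that the numbers in the following example are
transcendental, and we do not prove this. We also obtain nothing about
Euler's constant.

\subsection{An example: polynomial continued fractions}

Let $P\in K[s]$ have degree $d\ge1$, let $r\in K^\times$, and put
$\theta=x\,d/dx$. The operator $rx+P(-\theta)-x^{-1}$ defines a
connection of rank $d$ on $\Gm$ with slope $1/d$ at both ends. For
$d=1$ its periods are Bessel functions, and for $d=2$ it is essentially
Mathieu's equation. Its cohomology has dimension two and the local
cycles span a line. The ratio of the two local periods is
$$
\xi(P,r)=P(0)+\cfrac{r}{P(1)+\cfrac{r}{P(2)+\cdots}}\ .
$$
Over $\C$, this one number cannot determine the coefficients of $P$.
Over $\Q$ it does, up to the obvious changes.

\begin{corollary}\label{cor:cf}
Let $K\subset\C$ be $\Q$ or an imaginary quadratic field, and let
$\xi=\xi(P,r)$ and $\xi'=\xi(P',r')$ be two such continued fractions.
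Then $1,\xi,\xi',\xi\xi'$ are linearly dependent over $K$ if and only
if there are integers $i,j\ge0$ and $c\in K^\times$ with
$$
P(s+i)=c\,P'(s+j)\qquad\text{and}\qquad r=c^2r'.
$$
\end{corollary}

In section 2 we describe the modules involved and the growth of their
periods. Section 3 contains the arithmetic argument. In section 4 we
deduce the results stated above.

\section{Totally irregular modules and the growth of periods}

\subsection{Totally irregular modules}

Let $\D=K[x,x^{-1}]\langle\theta\rangle$ be the ring of differential
operators on $\Gm$. We have
\begin{equation}\label{eq:comm}
x^kQ(\theta)=Q(\theta-k)\,x^k\qquad(Q\in K[\theta],\ k\in\Z).
\end{equation}
For a $\D$-module $M$ we put $H(M)=M/\theta M$. If $M$ is the module of
sections of a connection $E$, then $m\mapsto m\,dx/x$ identifies $H(M)$
with $\Hdr^1(\Gm;E)$. The slopes of a holonomic module $M$ are by
definition those of $K(x)\otimes_{K[x,x^{-1}]}M$.

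We recall how to read off the slopes of an operator
$L=\sum_{i=\alpha}^{\beta}x^ip_i(\theta)$ with $p_\alpha p_\beta\neq0$
(cp.\ \cite{vdps}, Ch.~3). Consider the upper boundary of the convex
hull of the points $(i,\deg p_i)$. Its rising edges have slope
$1/\lambda$, where $\lambda$ runs through the positive slopes of $L$ at
$0$. Its falling edges have slope $-1/\lambda$, where $\lambda$ runs
through the positive slopes at $\infty$. The parts of slope zero at $0$
and $\infty$ have rank $\deg p_\alpha$ and $\deg p_\beta$ respectively.

\begin{definition}
A $\D$-module is {\bf totally irregular} if it is finitely generated
over $K[\theta]$.
\end{definition}

\begin{lemma}\label{lem:tot}
\begin{enumerate}
\item A holonomic $\D$-module whose slopes at $0$ and $\infty$ are all
  positive is totally irregular.
\item A totally irregular module is free over $K[\theta]$, and each of
  its elements is killed by an operator in
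  $1+xK[x]\langle\theta\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may assume that $M=\D m$. Take the minimal
operator of the image of $m$ in $K(x)\otimes M$. After multiplying it
on the left by a suitable polynomial in $x$, we get an operator
$L=\sum_{i=\alpha}^\beta x^ip_i(\theta)$ with $Lm=0$. By the hypothesis
on the slopes, $p_\alpha$ and $p_\beta$ are non-zero constants. The
relations
\begin{equation}\label{eq:rel}
0=x^kLm=\sum_i p_i(\theta-k-i)\,x^{k+i}m\qquad(k\in\Z)
\end{equation}
show that the elements $x^im$ with $\alpha\le i<\beta$ generate $M$
over $K[\theta]$.

Now let $M$ be totally irregular. Its $K[\theta]$-torsion submodule has
finite dimension and is stable under $x^{\pm1}$. Taking traces in
$x^{-1}\theta x=\theta+1$ shows that it is zero, so $M$ is free. For
$m\in M$, the submodules $\sum_{0\le i\le j}K[\theta]x^{-i}m$ form an
ascending chain. Hence $x^{-j}m\in\sum_{0\le i<j}K[\theta]x^{-i}m$ for
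some $j$. Multiplying by $x^j$ gives the required operator.
\end{proof}

Let $M$ be totally irregular with $K[\theta]$-basis
$e=(e_1,\dots,e_\nu)$. By \eqref{eq:comm}, $x^ke$ is a basis for every
$k\in\Z$. In particular $xe_j=\sum_iA_{ij}(\theta)e_i$ with
$A\in\GL_\nu(K[\theta])$, and so $\det A\in K^\times$. The class of
$x^ke$ is a basis $e^{(k)}$ of $H(M)$, which we write as a row. It
satisfies
\begin{equation}\label{eq:basis}
e^{(k+1)}=e^{(k)}A(-k).
\end{equation}

\subsection{The growth filtration}

In the rest of this section we fix an embedding $K\subset\C$. A {\bf
cycle} for $M$ is a $K$-linear map $\gamma:H(M)\to\C$. We also regard
it as a linear form on $M\otimes_K\C$. In the geometric situations
below, cycles are rapid decay classes by \eqref{eq:pair}.

A sequence of vectors $(y_k)$ has {\bf growth} $w$ if
$$
0<\limsup_{k\to+\infty}\big(\|y_k\|/k!^{\,w}\big)^{1/k}<\infty .
$$
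It is {\bf exponentially bounded} if $\|y_k\|\le C^{k+1}$ for some $C$
and all $k\ge0$.

We use the Perron--Kreuser theorem in the following form
\cite{kreuser,wimp}. Consider a recurrence
$\sum_{i=0}^\nu c_i(k)y_{k+i}=0$, for large $k$, with polynomial
coefficients and $c_0c_\nu\ne0$. Its space of solutions is a direct sum
indexed by the edges of the upper convex hull of the points
$(i,\deg c_i)$. An edge of slope $-w$ and horizontal length $l$
contributes a summand of dimension $l$, and all non-zero elements of
this summand have growth $w$.

\begin{proposition}\label{prop:growth}
Let $M$ be totally irregular of rank $\nu$ over $K[\theta]$. There are
a basis $\gamma_1,\dots,\gamma_\nu$ of the space of cycles and rational
numbers $w_1,\dots,w_\nu$ such that the matrix $\Pi_k$ with rows
$\gamma_i(e^{(k)})$ has the form
\begin{equation}\label{eq:Pi}
\Pi_k={\rm diag}(k!^{\,w_1},\dots,k!^{\,w_\nu})\cdot R_k\qquad(k\ge0),
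\end{equation}
where both $R_k$ and $R_k^{-1}$ are exponentially bounded.
\end{proposition}

\begin{proof}
The difference module $K(\theta)\otimes_{K[\theta]}M$ has a cyclic
vector (\cite{hs}, Appendix B). So there is $m\in M$ such that
$m,xm,\dots,x^{\nu-1}m$ are independent over $K[\theta]$. Let
$T(\theta)$ be their matrix in the basis $e$. For a cycle $\gamma$ put
$y_k=\gamma(x^km)$. Then
$$
(y_k,\dots,y_{k+\nu-1})=\gamma(e^{(k)})\,T(-k).
$$
This identifies the cycles with the solutions, for large $k$, of the
scalar recurrence with companion matrix $T(-k)^{-1}A(-k)T(-k-1)$. The
identification preserves growth.

The determinant of the companion matrix tends to $\det A\neq0$. Hence
the two extreme coefficients of the recurrence have the same degree.
The Perron--Kreuser theorem therefore gives a basis of cycles
$\gamma_i$ of growth $w_i$ with $\sum w_i=0$. Define $R_k$ by
\eqref{eq:Pi}. It is exponentially bounded, and by \eqref{eq:basis}
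$$
\det R_k=\det\Pi_k=\det\Pi_0\cdot(\det A)^k .
$$
Cramer's rule bounds $R_k^{-1}$.
\end{proof}

We call such a basis {\bf adapted}. For
$\gamma=\sum c_i\gamma_i\neq0$, it follows from \eqref{eq:Pi} that the
sequence $\gamma(e^{(k)})$ has growth
\begin{equation}\label{eq:w}
w(\gamma)=\max\{w_i\mid c_i\ne0\}.
\end{equation}
We put $w(0)=-\infty$. If $m=\sum Q_j(\theta)e_j$, then
$\gamma(x^km)=\sum Q_j(-k)\gamma(x^ke_j)$. So $w(\gamma)$ is the least
$w$ for which $\gamma(x^km)/k!^{\,w}$ is exponentially bounded for all
$m\in M$. In particular it does not depend on $e$. Moreover,
$w(\gamma)<0$ if and only if $\gamma(x^km)=O(\ve^k)$ for all $m$ and
all $\ve>0$.

Let $\C(\{x\})$ be the field of convergent Laurent series.

\begin{lemma}\label{lem:ext}
If $w(\gamma)<0$, then $\gamma$ is the restriction of a linear form on
$\C(\{x\})\otimes_{K[x,x^{-1}]}M$ that vanishes on the image of
$\theta$.
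\end{lemma}

\begin{proof}
Send $(\sum g_kx^k)\otimes m$ to $\sum g_k\gamma(x^km)$. The series
converges absolutely, and the formula is balanced over $K[x,x^{-1}]$.
The element $\theta(g\otimes m)=\theta g\otimes m+g\otimes\theta m$ is
sent to $\sum g_k\gamma(\theta(x^km))=0$.
\end{proof}

\subsection{Local cycles}

\begin{proposition}\label{prop:local}
Let $E$ be a connection on $\Gm$ whose slopes at $0$ and $\infty$ are
all positive, and let $\gamma\ne0$ be a cycle.
\begin{enumerate}
\item Either $w(\gamma)=-1/\lambda$ for a slope $\lambda$ of $E$ at
  $0$, or $w(\gamma)=1/\lambda$ for a slope $\lambda$ of $E$ at
  $\infty$.
\item We have $w(\gamma)<0$ if and only if $\gamma$ is the class of a
  local cycle.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be a section of $E$ and let $L=\sum x^ip_i(\theta)$ be its
minimal operator. The slopes of $L$ are among those of $E$. By
\eqref{eq:rel}, the sequence $y_k=\gamma(x^km)$ satisfies
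$\sum p_i(-k-i)y_{k+i}=0$. We apply the Perron--Kreuser theorem for
$m=e_1,\dots,e_\nu$. It shows that $w(\gamma)$ has one of the listed
values or is zero.

To exclude zero, assume $w(\gamma)\le0$. Let $v$ be a basis of $E$ over
$K[x,x^{-1}]$, written as a row, and let $\theta v=v\,\Omega(x)$ with
$\Omega=\sum\Omega_jx^j$. The rows $y_k=\gamma(x^kv)$ satisfy
$ky_k+\sum_jy_{k+j}\Omega_j=0$. So $Y(z)=\sum_{k\ge0}y_kz^k$ converges
near $0$, and
$$
zY'(z)+Y(z)\,\Omega(1/z)
$$
is a row of Laurent polynomials. This equation has no singularity on
$\C^\times$, and $Y$ is single-valued near $0$. Hence $Y$ is entire,
which gives $w(\gamma)<0$. This proves the first part.

A local cycle can be moved into any smaller disc, so its growth is
negative. Conversely, let $w(\gamma)<0$. By Lemma \ref{lem:ext},
$\gamma$ factors through the first de Rham cohomology of $E$ on a disc,
computed with forms meromorphic at $0$. By the local duality theorem of
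\cite{be}, the dual of this space is the first rapid decay homology of
the disc. So $\gamma$ is the class of a local cycle.
\end{proof}

\section{Rationality}

\subsection{A rationality criterion}

A series $g\in K[[z]]$ is a {\em $G$-function} if it satisfies a
non-zero linear differential equation over $K(z)$, converges near $0$
under every embedding of $K$, and its first $k$ coefficients have an
exponentially bounded common denominator. We need the following
consequence of theorems of Chudnovsky and Katz (see \cite{andre1},
Ch.~IV and VI, or \cite{andre2}, Part I, \S3): {\em the minimal
differential operator of a $G$-function has only regular
singularities.}

The next lemma is the criterion mentioned in the introduction, cp.\
\cite{br,andre2}. In this subsection $\theta=z\,d/dz$.

\begin{lemma}\label{lem:rat}
Let $g\in K[[z]]$ converge near $0$ under every embedding. If
$Lg\in K(z)$ for some $L\in1+zK[z]\langle\theta\rangle$, then
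$g\in K(z)$.
\end{lemma}

\begin{proof}
Write $L=1+\sum_{j\ge1}z^jp_j(\theta)$ and $Lg=\sum f_kz^k$. Choose an
integer $D\geq1$ such that all $D^jp_j$ have integral coefficients and
all $D^{k+1}f_k$ are integral. The coefficients of $g$ satisfy
$$
g_k=f_k-\sum_{j\geq 1} p_j(k-j)g_{k-j},
$$
so $D^{k+1}g_k$ is integral by induction. Hence $g$ is a $G$-function.

Consider the differential module over $K(z)$ generated by the class of
$g$ in $K((z))/K(z)$. It is a quotient of the module generated by $g$,
so it is regular at $0$. It is also a quotient of the module defined by
$L$, so all its slopes at $0$ are positive. Therefore it is zero.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $C(s)\in\GL_N(K[s])$, and let $v_k\in K^N$ satisfy
$v_{k+1}=C(k)v_k$ for $k\ge0$. Suppose $(v_k)$ is exponentially bounded
under every embedding. Then for all $k\ge0$
$$
v_k=\sum_\lambda\lambda^kV_\lambda(k),
$$
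a finite sum with $\lambda\in\Kb^\times$ and $V_\lambda\in\Kb[s]^N$.
Each term of the sum satisfies the recurrence.
\end{lemma}

\begin{proof}
The series $g=\sum v_kz^k$ satisfies $g-v_0=zC(\theta)g$. Let $\bar g$
be its class in $(K((z))/K(z))^N$. By \eqref{eq:comm},
$$
z^{-1}\bar g=C(\theta)\,\bar g\qquad\text{and}\qquad
z\,\bar g=C(\theta-1)^{-1}\,\bar g .
$$
Both matrices have polynomial entries. So the $K[\theta]$-span of the
components of $\bar g$ is stable under $z^{\pm1}$, and it is a totally
irregular module. By Lemma \ref{lem:tot} and Lemma \ref{lem:rat}, every
component of $g$ is rational.

Hence $v_k$ has the stated form for large $k$. The sequences
$\lambda^k$ are linearly independent over the polynomials in $k$, so
$\lambda V_\lambda(s+1)=C(s)V_\lambda(s)$ for each $\lambda$. As every
$C(k)$ is invertible, the formula then holds for all $k\ge0$.
\end{proof}

\subsection{Classes without periods of negative growth}

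\begin{proposition}\label{prop:main}
Let $M$ be totally irregular and $h\in H(M)$. The following are
equivalent:
\begin{enumerate}
\item for every embedding, $\gamma(h)=0$ for all cycles with
  $w(\gamma)<0$;
\item over $\Kb$, $h$ is a sum of classes of eigenvectors of $x$ in
  $M\otimes_K\Kb$;
\item $h$ maps to zero in $H(M[1/Q])$ for some non-zero $Q\in K[x]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume the first condition, and write $h=e^{(k)}h_k$ with
$h_k\in K^\nu$. By \eqref{eq:basis}, $h_{k+1}=A(-k)^{-1}h_k$. Fix an
embedding and an adapted basis. The vector $\Pi_kh_k$ has entries
$\gamma_i(h)$, so
$$
h_k=R_k^{-1}\cdot\big(k!^{\,-w_i}\gamma_i(h)\big)_i .
$$
Only indices with $w_i\ge0$ contribute. Hence $h_k$ is exponentially
bounded under every embedding.

By Lemma \ref{lem:exp} we can write
$h_k=\sum_\lambda\lambda^kV_\lambda(-k)$, where the polynomial vectors
$V_\lambda$ satisfy
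$$
\lambda\,A(\theta)V_\lambda(\theta-1)=V_\lambda(\theta).
$$
Put $m_\lambda=\sum_jV_{\lambda,j}(\theta)e_j$. Then $xm_\lambda$ has
coordinate vector $A(\theta)V_\lambda(\theta-1)$, so
$xm_\lambda=\lambda^{-1}m_\lambda$. Setting $k=0$ gives
$h=\sum[m_\lambda]$. This is the second condition.

The second condition implies the third: take $Q\in K[x]$ vanishing at
all the eigenvalues that occur. The third implies the first by Lemma
\ref{lem:ext}, because $Q$ is invertible in $\C(\{x\})$.
\end{proof}

\section{Algebraic classes and morphisms}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $M$ be the cohomology in degree $n-1$ of the complex
$\Gamma(U,E\otimes\Omega^\bullet_{U/\Gm})$, with its Gau\ss-Manin
connection. The coordinate $x$ acts on it as multiplication by $\vi$.
It is the top cohomology of the direct image of $E$ as a $\D$-module,
hence holonomic \cite{borel}. By Lemma \ref{lem:tot} it is totally
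irregular.

The Leray spectral sequence in top degree gives
$$
\Hdr^n(U;E)=H(M)\qquad\text{and}\qquad
\Hdr^n(\{Q(\vi)\neq0\};E)=H(M[1/Q]),
$$
where a relative form $\eta$ corresponds to $(d\vi/\vi)\wedge\eta$. By
\eqref{eq:pair}, the cycles for $M$ are the rapid decay classes. The
evanescent classes are exactly those with $w(\gamma)<0$. The theorem is
now Proposition \ref{prop:main}.
\end{proof}

Let us verify the example given after the theorem. The commuting
operators $\theta_i=x_i\partial_i+x_i\partial_if+b_i$ raise the Newton
filtration on Laurent polynomials by one. On the graded ring they act
by the leading forms of the $x_i\partial_if$. By non-degeneracy, the
graded ring is a finite module over the algebra generated by these
forms \cite{kouch}. So $\Gamma(U,E)$ is finitely generated over
$K[\theta_1,\dots,\theta_n]$, and its quotient $M$ by the images of
$\theta_2,\dots,\theta_n$ is totally irregular. Its slopes are positive
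by the second part of Lemma \ref{lem:tot}, applied to both $x$ and
$x^{-1}$.

\subsection{A crossing-point on a surface}\label{sec:cross}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We use the letters $E,F$ also for the modules of sections. Put
$$
t=x^py^q,\qquad\delta=q\theta_x-p\theta_y,\qquad
N=(E\otimes_KF)/\delta(E\otimes_KF).
$$
Multiplication by $t$ commutes with $\delta$. On $N$ we put
$\theta=\theta_x/p=\theta_y/q$, so that $\theta t=t(\theta+1)$. Then
$N=E\otimes_{K[\theta]}F$ is a totally irregular module for the
coordinate $t$, and
$$
H(N)=H(E)\otimes_KH(F)=\Hdr^2(\Gm^2;E\boxtimes F).
$$

Fix an embedding. Let $e,f$ be bases of $E,F$ as in section 2, and let
$(\gamma_i,w_i)$ and $(\gamma'_j,w'_j)$ be adapted bases of cycles. The
class of $t^k(e\otimes f)$ is $e^{(pk)}\otimes f^{(qk)}$. The quotient
$(pk)!/k!^{\,p}$ and its inverse are exponentially bounded. So by
\eqref{eq:Pi}, the $\gamma_i\otimes\gamma'_j$ form an adapted basis for
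$N$, with growths $pw_i+qw'_j$.

If $w_i<0\le w'_j$, then Proposition \ref{prop:local} gives
$$
pw_i+qw'_j\ \ge\ -\frac p{a_0}+\frac q{b_\infty}\ \ge\ 0 .
$$
If $w'_j<0\le w_i$, it gives $pw_i+qw'_j\ge p/a_\infty-q/b_0\ge0$. So
negative growth occurs only when $w_i$ and $w'_j$ are both negative. By
\eqref{eq:w} and Proposition \ref{prop:local}, the cycles of negative
growth for $N$ are spanned by the products of local cycles.

Assume the first condition of the theorem. By Proposition
\ref{prop:main}, $h$ is a sum over $\Kb$ of classes $[m]$, where
$m\in E\otimes F$ satisfies
\begin{equation}\label{eq:gysin}
(t-c)\,m=\delta m'
\end{equation}
for some $c\neq0$ and some $m'\in E\otimes F$. The vector field
underlying $\delta$ generates the tangent bundle of the curve
$Z_c=\{t=c\}$. Hence $m'|_{Z_c}$ is horizontal. Moreover,
\begin{equation}\label{eq:prim}
m\,\frac{dx}x\wedge\frac{dy}y=
\nabla\Big(\frac{m'}{t-c}\,\frac{dt}t\Big).
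\end{equation}
The one-form on the right has a logarithmic pole along $Z_c$, with
residue $m'|_{Z_c}/c$. The Gysin map is the connecting map of the
residue sequence, so $[m]$ is the Gysin image of this section.

Conversely, lift a horizontal section on $Z_c$ to some
$m'\in E\otimes F$. Then \eqref{eq:gysin} defines $m$, and
\eqref{eq:prim} shows that the Gysin class becomes zero when $t-c$ is
inverted. Its periods on products of local cycles vanish by Lemma
\ref{lem:ext}.
\end{proof}

To see that some condition on the slopes is needed, let $E=F$ be the
trivial line bundle with $\nabla=d+df$ and $f=x^2+x^{-1}$. It is
defined by the operator $\theta-2x^2+x^{-1}$. So $H(E)$ has dimension
three, and the growths are $-1,\frac12,\frac12$. The local cycles span
a line, hence every antisymmetric tensor in $H(E)\otimes H(E)$
satisfies the first condition of the theorem. But $f(x)+f(y)$ is
non-constant on every curve $x^py^q=c$ with $p,q>0$. So these curves
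carry no non-zero horizontal algebraic section.

\subsection{Morphisms}

Let $M,M'$ be totally irregular and $\lambda\in\Kb^\times$. A {\bf
$\lambda$-morphism} is a $\Kb[\theta]$-linear map
$\Phi:M\otimes\Kb\to M'\otimes\Kb$ with $\Phi(xm)=\lambda x\Phi(m)$.
Equivalently, it is a morphism of $\D$-modules from $M$ to a translate
of $M'$. It induces a map on $H$.

\begin{theorem}\label{thm:full}
For a $K$-linear map $u:H(M)\to H(M')$, the following are equivalent:
\begin{enumerate}
\item for every embedding and every cycle $\gamma'$ for $M'$, we have
  $w(\gamma'\circ u)\le w(\gamma')$;
\item over $\Kb$, $u$ is a finite sum of maps induced by
  $\lambda$-morphisms, for various $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
A $\lambda$-morphism satisfies
$\gamma'(\Phi(x^km))=\lambda^k\gamma'(x^k\Phi(m))$. So the second
condition implies the first.

Assume the first condition. Choose bases $e,e'$ with matrices $A,A'$,
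and write $u(e^{(k)})=e'^{(k)}U_k$. By \eqref{eq:basis},
$$
U_{k+1}=A'(-k)^{-1}\,U_k\,A(-k).
$$
This is a recurrence of the type considered in Lemma \ref{lem:exp}. Fix
an embedding and adapted bases, and write
$\gamma'_j\circ u=\sum_ic_{ji}\gamma_i$. By hypothesis and
\eqref{eq:w}, $c_{ji}=0$ whenever $w_i>w'_j$. Now
$\Pi'_kU_k=(c_{ji})\Pi_k$, that is,
$$
U_k=(R'_k)^{-1}\cdot\big(c_{ji}\,k!^{\,w_i-w'_j}\big)_{j,i}\cdot R_k .
$$
So $U_k$ is exponentially bounded under every embedding.

By Lemma \ref{lem:exp}, $U_k=\sum_\lambda\lambda^kV_\lambda(-k)$, where
the polynomial matrices $V_\lambda$ satisfy
$$
V_\lambda(\theta)A(\theta)=\lambda\,A'(\theta)V_\lambda(\theta-1).
$$
This equation says that the $\Kb[\theta]$-linear map $\Phi_\lambda$
with matrix $V_\lambda$ is a $\lambda$-morphism. Setting $k=0$ shows
that $u$ is induced by $\sum\Phi_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
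By Proposition \ref{prop:local}, a non-zero cycle for $E$ or $F$ has
growth $-1/a$ if it is the class of a local cycle, and growth $1/b$
otherwise. So the given map satisfies the first condition of Theorem
\ref{thm:full}. Hence there is a non-zero $\lambda$-morphism for some
$\lambda$. By irreducibility it is an isomorphism.
\end{proof}

\subsection{Continued fractions}

\begin{proof}[Proof of Corollary \ref{cor:cf}]
{\em 1. Step: the local cycle.} Let $M=\D e_0$ be defined by the
operator $rx+P(-\theta)-x^{-1}$, and put $e_k=x^ke_0$. Then
\begin{equation}\label{eq:three}
e_{k-1}=P(k-\theta)\,e_k+r\,e_{k+1}.
\end{equation}
The module $M$ is free over $K[\theta]$ with basis $e_{-1},e_0$. It is
also free over $K[x,x^{-1}]$. Its cycles are the solutions of
$y_{k-1}=P(k)y_k+ry_{k+1}$, and their growths are $-d$ and $d$.

For large $k$, the tail $t_k=P(k)+r/(P(k+1)+\cdots)$ converges, and
$t_k=P(k)+o(1)$. The rule $y_{k-1}=t_ky_k$ defines a solution of growth
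$-d$. Continuing it backwards gives a cycle $\gamma$ with
$\xi=\gamma(e_{-1})/\gamma(e_0)$, a priori in $\C\cup\{\infty\}$. Since
$x$ has no eigenvector in $M\otimes\Kb$, Proposition \ref{prop:main}
shows that $\gamma$ is injective on $H(M)$. So $\xi$ is finite and
$\xi\notin K$. We define $M',\gamma',d'$ in the same way from $P',r'$.

\medskip\noindent{\em 2. Step: a relation gives a morphism.} Suppose
$1,\xi,\xi',\xi\xi'$ are dependent. As $\xi,\xi'\notin K$, the relation
is a M\"obius transformation in $\GL_2(K)$. So there is an isomorphism
$u:H(M)\to H(M')$ with $\gamma'\circ u\in\C\gamma$.

Regard $M$ as a $\D$-module through the pair of operators
$(x^{d'},\theta/d')$, and $M'$ through $(x^d,\theta/d)$. This does not
change $H$, and now both modules have growths $\pm dd'$. Let $s$ act as
$-\theta/d'$ on $M$ and as $-\theta/d$ on $M'$. By Theorem
\ref{thm:full}, there is a non-zero $\Kb[s]$-linear map
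$\Phi:M\otimes\Kb\to M'\otimes\Kb$ with
$$
\Phi\,x^{d'}=\lambda\,x^d\,\Phi .
$$

\medskip\noindent{\em 3. Step: formal continued fractions.} Let
$\psi(s)=P(s)+r/(P(s+1)+\cdots)\in K((1/s))$, and define $\psi'$
likewise. These continued fractions are infinite, so
$\psi,\psi'\notin\Kb(s)$. By \eqref{eq:three}, there is an injective
$\Kb[s]$-linear map $\ell:M\otimes\Kb\to\Kb((1/s))$ with
$$
\ell(e_0)=1,\qquad\ell(e_{k-1})=\psi(d's+k)\,\ell(e_k).
$$
For each $m$, the sequence $\ell(x^km)$ tends to zero in the
$1/s$-adic topology. Let $\ell'$ be the corresponding map for $M'$.

The determinant of the pair $(\ell,\ell'\Phi)$ on the basis
$(e_{k-1},e_k)$ is independent of $k$ up to a factor in $K^\times$. It
tends to zero as $k$ runs through the multiples of $d'$. So it
vanishes, and $\ell'\Phi=\rho\,\ell$ for some non-zero
$\rho\in\Kb((1/s))$. In particular $\Phi$ is injective. Its cokernel is
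totally irregular of rank zero, hence zero by Lemma \ref{lem:tot}.
Therefore $\psi(d's)$ and $\psi'(ds)$ are equivalent under
$\GL_2(\Kb[s])$.

By Serret's theorem for Laurent series (\cite{schmidt}, Theorem 1), two
equivalent irrational series have complete quotients that differ by a
non-zero constant factor. The complete quotients of $\psi(d's)$ are
constant multiples of the series $\psi(d's+i)$ with $i\ge0$. So
$$
\psi(d's+i)=c\,\psi'(ds+j)
$$
for some $i,j\ge0$ and $c\in\Kb^\times$. Comparing degrees gives
$d=d'$. Comparing polynomial parts gives $P(s+i)=cP'(s+j)$, so
$c\in K$. Comparing the leading terms of the remainders gives
$r=c^2r'$.

Conversely, these two equations imply that the $i$-th tail of $\xi$ is
$c$ times the $j$-th tail of $\xi'$. Then $\xi$ and $\xi'$ are related
by a M\"obius transformation over $K$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{andre1} Y. Andr\'e, {\it $G$-functions and geometry}, Aspects
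  of Math. E13, Vieweg, 1989

\bibitem{andre2} Y. Andr\'e, {\it S\'eries Gevrey de type
  arithm\'etique I, II}, Ann. of Math. 151 (2000), 705--756

\bibitem{beukers} F. Beukers, {\it A refined version of the
  Siegel--Shidlovskii theorem}, Ann. of Math. 163 (2006), 369--379

\bibitem{br} J.-P. B\'ezivin, P. Robba, {\it A new $p$-adic method for
  proving irrationality and transcendence results}, Ann. of Math. 129
  (1989), 151--160

\bibitem{be} S. Bloch, H. Esnault, {\it Homology for irregular
  connections}, J. Th\'eor. Nombres Bordeaux 16 (2004)

\bibitem{borel} A. Borel et al., {\it Algebraic $\D$-modules},
  Perspectives in Math. 2, Academic Press, 1987

\bibitem{fb} A. Fradin, A. Bendahi, {\it On the algebraic independence
  of families of gamma derivatives}, arXiv:2612.20550

\bibitem{fj} J. Fres\'an, P. Jossen, {\it Exponential motives}, book
  manuscript

\bibitem{hs} P. Hendriks, M. Singer, {\it Solving difference equations
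  in finite terms}, J. Symbolic Comput. 27 (1999), 239--259

\bibitem{hien1} M. Hien, {\it Periods for rank 1 irregular singular
  connections on surfaces}, arXiv preprint, 2005

\bibitem{hien2} M. Hien, {\it Periods for flat algebraic connections},
  Invent. Math. 178 (2009), 1--22

\bibitem{kouch} A. Kouchnirenko, {\it Poly\`edres de Newton et nombres
  de Milnor}, Invent. Math. 32 (1976), 1--31

\bibitem{kreuser} P. Kreuser, {\it \"Uber das Verhalten der Integrale
  homogener linearer Differenzengleichungen im Unendlichen},
  Dissertation, T\"ubingen, 1914

\bibitem{xiang} Li Xiang, {\it Joint algebraic independence of Gamma
  values, prime logarithms, odd zeta and even beta values},
  arXiv:2612.21001

\bibitem{ls} F. Loeser, C. Sabbah, {\it Equations aux diff\'erences
  finies et d\'eterminants d'int\'egrales de fonctions multiformes},
  Comment. Math. Helv. 66 (1991), 458--503

\bibitem{vdps} M. van der Put, M. Singer, {\it Galois theory of linear
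  differential equations}, Grundlehren 328, Springer, 2003

\bibitem{schmidt} W. M. Schmidt, {\it On continued fractions and
  diophantine approximation in power series fields}, Acta Arith. 95
  (2000), 139--166

\bibitem{snod} B. Snodgrass, {\it Periods of E-operators},
  arXiv:2608.06005

\bibitem{wimp} J. Wimp, {\it Computation with recurrence relations},
  Pitman, 1984
\end{thebibliography}

\end{document}
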